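\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand\pa{\partial}
\newcommand\bbR{\mathbb R}
\newcommand\bbN{\mathbb N}
\newcommand\CI{\mathcal C^{\infty}}
\newcommand\dCI{\dot{\mathcal C}^{\infty}}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cP{\mathcal P}
\newcommand\cV{\mathcal V}
\newcommand\eps{\varepsilon}
\newcommand\Ric{\operatorname{Ric}}
\newcommand\Rm{\operatorname{Rm}}
\newcommand\Hess{\operatorname{Hess}}
\newcommand\Id{\operatorname{Id}}
\newcommand\phg{\operatorname{phg}}

\begin{document}

\title{Forward and backward propagation of polyhomogeneity along the Ricci flow}
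\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary Lie structure at infinity, the Ricci flow of a polyhomogeneous metric is shown to remain polyhomogeneous for as long as its curvature is bounded. No gauge is fixed, and no fibration or Einstein condition is imposed at infinity. For asymptotically complex hyperbolic metrics we also prove a converse: a solution with bounded curvature which is polyhomogeneous at one time is polyhomogeneous at all positive times. Consequently, the semigroup generated by the indices of the expansion is constant along the flow.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $g_0$ be a complete metric with bounded curvature and let $\lambda\in\bbR$. By the existence theorem of Shi \cite{Shi89} and the uniqueness theorem of Chen and Zhu \cite{CZ}, the normalized Ricci flow
\begin{equation}\label{rf}
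\frac{\pa g}{\pa t}=-\Ric(g)-\lambda g
\end{equation}
has a unique maximal solution $g(t)$, $t\in[0,T_{\max})$, which starts at $g_0$ and has bounded curvature on compact time intervals. Many complete metrics have a polyhomogeneous expansion at the boundary of a compactification, that is, an expansion in terms of the form $\rho^z(\log\rho)^k$. Scattering theory and renormalized invariants rely on such expansions, so one wants to know whether $g(t)$ inherits one from $g_0$.

Smooth expansions were shown to persist by Bahuaud \cite{Bahuaud} for asymptotically hyperbolic metrics, by Albin, Aldana and Rochon \cite{AAR} on surfaces, and by Rochon and Zhang \cite{RZ} for K\"ahler metrics of finite volume. For asymptotically complex hyperbolic (ACH) metrics, Rochon \cite{Rochon} proved that the Ricci--DeTurck flow preserves polyhomogeneity. He obtained the same conclusion for \eqref{rf} when $g_0$ is K\"ahler or smooth up to the boundary.

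The most general result we know of is due to Ammar \cite{Ammar}. It concerns those Lie structures at infinity, in the sense of \cite{ALN}, which are \emph{fibred}; this excludes, for instance, foliated boundary structures. Ammar shows that the Ricci--DeTurck flow preserves polyhomogeneity for a short time, and that it does so throughout its existence if $g_0$ is asymptotically Einstein. The flow \eqref{rf} itself is treated when $g_0$ is smooth up to the boundary.

Our first result removes the restrictions on the Lie structure, on the time interval and on the gauge. The detailed statement is Theorem~\ref{forward}.

\begin{Theorem}\label{A}
Let $g_0$ be a polyhomogeneous metric compatible with any Lie structure at infinity on a compact manifold with corners. Then the solution of \eqref{rf} is polyhomogeneous on all of $[0,T_{\max})$, with index sets generated additively by those of $g_0$. Conormality and smoothness up to the boundary are also preserved. The same holds for the Ricci--DeTurck flow.
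\end{Theorem}

Already for ACH metrics, this settles the case of \eqref{rf} that is not covered in \cite{Rochon}. Since the flow is regularizing, one may ask in addition whether it can create an expansion, or simplify an existing one. Our second result says that an expansion can only be created instantaneously at the initial time, and that the indices of an existing one generate the same semigroup at all times. See Theorem~\ref{backward} and Corollary~\ref{conserved}, which also apply to asymptotically real hyperbolic and asymptotically conical metrics.

\begin{Theorem}\label{B}
Let $g(t)$, $t\in[0,T]$, be a solution of \eqref{rf} with bounded curvature in real dimension $2n$, with $\lambda=\frac{n+1}2$. If $g(T)$ is a polyhomogeneous ACH metric, then so is $g(t)$ for every $t\in(0,T]$. The smallest index set for $g(t)$ which is closed under addition does not depend on $t\in (0,T]$. If $g(0)$ is also a polyhomogeneous ACH metric, it has this same index set.
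\end{Theorem}

Example~\ref{sharp} shows that $g(0)$ need not be polyhomogeneous. Neither theorem says anything about limits as $t\to\infty$, and we do not know whether Theorem~\ref{B} extends to all Lie structures.

In \cite{Rochon}, the coefficients of the expansion are found by restricting the equation to the boundary. Our proof of Theorem~\ref{A} solves no equation on the boundary, which is why the geometry of the faces plays no role. We differentiate along the vector fields tangent to the boundary, and then detect the expansion with polynomials in $\rho\pa_\rho$. This scheme is classical for elliptic problems \cite{LM,Mazzeo,Melrose}. The difficulty is that the commutator of such a vector field with one of bounded length may have unbounded length. We deal with this by taking all the tangential derivatives together as one unknown, for which the commutators are lower order terms with bounded coefficients.

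To avoid fixing a gauge, we couple the heat equation for the curvature to an ordinary differential equation for the metric. This idea is taken from Kotschwar's proof of backward uniqueness \cite{Kotschwar}, where it is attributed to Alexakis. We include one more derivative of the curvature than he does, so that the maximum principle applies. For Theorem~\ref{B}, we run the formal recursion of \cite{Rochon} backward in time, and compare the result with the true solution by a Carleman estimate. The method behind that estimate is standard; see \cite{EKPV,Kotschwar} for related ones. Our weight exploits the asymptotic convexity of $-\log\rho$.

Section~\ref{s1} sets up the geometry and the function spaces. Section~\ref{s2} proves a regularity theorem for a class of quasilinear systems. Theorem~\ref{A} is deduced from it in Section~\ref{s3}, and Theorem~\ref{B} is proved in Section~\ref{s4}.

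\section{Review of Lie structures at infinity}\label{s1}

Let $X$ be a compact manifold with corners, with interior $M$. Each boundary hypersurface $H$ is assumed to be embedded, with defining function $\rho_H:X\to[0,1)$. We write $\cV_b$ for the Lie algebra of smooth vector fields tangent to all boundary hypersurfaces.

\begin{definition}[\cite{ALN}]
A \textbf{Lie structure at infinity} is a Lie subalgebra $\cV\subset\cV_b$ which is a finitely generated projective $\CI(X)$-module and contains all vector fields with compact support in $M$.
\end{definition}

Thus $\cV$ is the space of sections of a vector bundle ${}^{\cV}TX\to X$ extending $TM$. Fix a smooth Euclidean metric $h$ on this bundle. It restricts to a complete metric on $M$. By the Koszul formula, its Levi-Civita connection satisfies $\nabla_{\cV}\cV\subset\cV$, so its curvature is bounded together with all its covariant derivatives. A \textbf{$\cV$-metric} is a Riemannian metric on $M$ uniformly equivalent to $h$.

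\begin{example}\label{ach}
Let $X$ be a manifold with boundary of dimension $2n$. Suppose that $\pa X$ carries a strictly pseudoconvex CR structure $J$, with contact form $\eta$ and Reeb field $\xi$. The $\Theta$-structure of \cite{EMM} is the Lie structure generated in a collar by $\rho\pa_\rho$, $\rho^2\xi$ and the fields $\rho Y$ with $Y$ a section of $\ker\eta$. A $\cV$-metric is \textbf{ACH} if, for some such $\eta$ and some $\delta>0$, it differs near $\pa X$ from
\begin{equation}\label{model}
\frac{4d\rho^2}{\rho^2}+\frac{\eta^2}{\rho^4}+\frac{d\eta(\cdot,J\cdot)}{\rho^2}
\end{equation}
by a tensor which is $O(\rho^\delta)$ together with all its covariant derivatives.
\end{example}

It is convenient to replace tensors by functions. Embed $({}^{\cV}TX,h)$ isometrically in a trivial bundle $X\times\bbR^m$, and let $V_1,\dots,V_m\in\cV$ be the orthogonal projections of the standard basis. Every vector field $Y$ on $M$ then satisfies
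\begin{equation}\label{parseval}
Y=\sum_i h(Y,V_i)V_i.
\end{equation}
We identify a covariant tensor with the collection of its values on the $V_i$. For a metric $g$, the matrix
\begin{equation}\label{gram}
g(V_i,V_j)+\delta_{ij}-h(V_i,V_j)
\end{equation}
represents the direct sum of $g$ and the Euclidean metric of $({}^{\cV}TX)^\perp$. It is therefore positive definite, and its inverse $(g^{ij})$ satisfies $g^{-1}=g^{ij}V_i\otimes V_j$. Repeated indices are summed throughout.

Fix also finitely many generators $Z_\alpha$ of $\cV_b$. We write $V^I$ and $Z^I$ for products of the $V_i$ and of the $Z_\alpha$. Let $W$ stand for either family, and put $Wu=(W_\alpha u)_\alpha$. Since $[\cV,\cV]\subset\cV$ and $[\cV_b,\cV]\subset\cV_b$, in both cases there are matrices $\Gamma_i$ with entries in $\CI(X)$ such that
\begin{equation}\label{comm}
W(V_iu)=(V_i+\Gamma_i)Wu.
\end{equation}

All functions below are smooth on $[0,T]\times M$, and a function on $M$ is regarded as constant in time. Define
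\[
\cB^0=\{u:\ \pa_t^jV^Iu\text{ is bounded for all }j,I\},\qquad
\cB^{k+1}=\{u\in\cB^k:\ Zu\in\cB^k\},\qquad \cA=\bigcap_k\cB^k.
\]
Thus $\cA$ consists of the functions for which all $\pa_t^jZ^Iu$ are bounded. We call them \textbf{conormal}. By induction and \eqref{comm}, each $\cB^k$ is an algebra containing $\CI([0,T]\times X)$ and stable under $\pa_t$ and the $V_i$. It is also \emph{stable under composition}: if $u\in\cB^k$ has values in a compact subset of an open set $\Omega$, and $F\in\CI(X\times\Omega)$, then $F(x,u)\in\cB^k$.

The fields $Z_\alpha$ usually have unbounded length. The next lemma controls their growth.

\begin{lemma}\label{barrier}
Set $z_{\alpha i}=h(Z_\alpha,V_i)$ and $\Phi=\prod_H\rho_H^{-1}+\sum_{\alpha,i}z_{\alpha i}^2$. Then $\Phi\ge1$ is proper on $M$, and $|V^I\Phi|\le C_I\Phi$ for all $I$.

Call $u$ \textbf{tempered} if each $\pa_t^jV^Iu$ is $O(\Phi^N)$ for some $N=N(j,I)$. The tempered functions form an algebra which contains $\cB^0$ and all real powers of the $\rho_H$, and which is stable under $\cV_b$.
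\end{lemma}

\begin{proof}
We have
\[
V_jz_{\alpha i}=(\mathcal L_{V_j}h)(Z_\alpha,V_i)+h([V_j,Z_\alpha],V_i)+h(Z_\alpha,[V_j,V_i]).
\]
Each term is a $\CI(X)$-linear combination of the $z_{\beta k}$. For the first, use \eqref{parseval} and the fact that $(\mathcal L_{V_j}h)(V_k,V_i)\in\CI(X)$. For the other two, expand the brackets in the generators. It follows that every $V^Iz_{\alpha i}$ is such a combination. Since moreover $V_j\log\rho_H\in\CI(X)$, we get the bounds on $V^I\Phi$, and we see that $z_{\alpha i}$ and $\rho_H^\beta$ are tempered. Stability under $\cV_b$ follows from $Z_\alpha=z_{\alpha i}V_i$.
\end{proof}

A \textbf{positive index set} is a subset $E\subset[0,\infty)\times\bbN_0$ with the following properties:
\begin{itemize}
\item for each $s$, only finitely many $(z,k)\in E$ have $z\le s$;
\item $(0,k)\in E$ if and only if $k=0$;
\item if $(z,k)\in E$, then $(z+1,k)\in E$ and $(z,l)\in E$ for $0\le l\le k$.
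\end{itemize}
We call $E$ \textbf{closed} if $E+E=E$. The finite sums of elements of $E$ form the smallest closed index set $E_\infty$ containing $E$. An index family $\cE=(E_H)$ assigns an index set to each boundary hypersurface, and we put $\cE_\infty=((E_H)_\infty)$.

Choose collars $[0,\delta)\times H$ with first coordinate $\rho_H$. We take them compatible at the corners, so that the fields $\pa_{\rho_H}$ commute and $\pa_{\rho_H}\rho_{H'}=0$ near $H\cap H'$ for $H'\neq H$; see \cite{Melrose}. When $H$ is fixed we write $\rho=\rho_H$ and $E=E_H$, and we let $R\in\cV_b$ be equal to $\rho\pa_\rho$ in the collar. For $s>0$ put
\[
\cA^s_H=\bigcap_{\sigma<s}\rho^\sigma\cA .
\]
Let $\cP^s_H$ be the set of $u\in\cA$ such that, in the collar,
\begin{equation}\label{exp}
u-\sum_{(z,k)\in E,\ z<s}u_{z,k}\,\rho^z(\log\rho)^k\in\cA^s_H
\end{equation}
for some conormal functions $u_{z,k}$ on $[0,T]\times H$. These coefficients are uniquely determined by $u$. The subspace where $u_{0,0}=0$ is denoted $\cP^s_{H,0}$. We drop $H$ from the notation when it is clear.

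\begin{definition}
A function is \textbf{polyhomogeneous}, written $u\in\cA^{\cE}_{\phg}([0,T]\times X)$, if $u\in\cP^s_H$ for all $H$ and $s$, and its coefficients are polyhomogeneous on $[0,T]\times H$ for the induced index family. On a manifold without boundary, polyhomogeneous means smooth. A $\cV$-metric is called conormal, polyhomogeneous or smooth up to the boundary if its components are.
\end{definition}

This is the usual notion \cite{Mazzeo,Melrose}. If every $E_H$ equals $\bbN_0\times\{0\}$, one obtains $\CI([0,T]\times X)$. We write $\dCI$ for the smooth functions vanishing to infinite order at $\pa X$. The following facts are standard, and we prove them in the form in which they will be used.

\begin{lemma}\label{phg}
Let $\cE$ be a closed positive index family. For a given $H$, let $\eps\le1$ be the least positive exponent of $E$, and set
\[
\pi_s(\zeta)=\prod_{(z,k)\in E,\ 0<z<s}(\zeta-z).
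\]
\begin{enumerate}
\item[(a)] For $s\ge\eps$, the space $\cP^s$ is an algebra, stable under $\cV_b$ and under composition. The subspace $\cP^s_0\subset\cA^\eps$ is stable under $\cV_b$, and
\[
R\cP^s\subset\cP^s_0,\qquad \rho\cP^s\subset\cP_0^{s+\eps},\qquad
\cP_0^s\cdot\cP^s_0\subset\cP_0^{s+\eps},\qquad \pi_s(R)\cP^s_0\subset\cA^s.
\]
\item[(b)] If $u\in\cA$ and $\pi_{s'}(R)Ru\in\cA^s$ for some $s'\ge s$, then $u\in\cP^s$.
\item[(c)] If $u\in\cP^s_H$ for all $H$ and $s$, then $u\in\cA^{\cE}_{\phg}([0,T]\times X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Differentiate and multiply the expansions \eqref{exp}, using $E+E=E$ and $\cA^s\cdot\cA^{\eps}\subset\cA^{s+\eps}$. For a composition, use the Taylor expansion in $\rho$ and $u-u_{0,0}$, both of which lie in $\cA^\eps$. The last inclusion holds because $\pi_s(R)$ annihilates every term of the sum in \eqref{exp} with $z>0$.

(b) In the collar, $R-z$ has the right inverse
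\[
f\longmapsto\rho^z\int_{\rho_0}^\rho x^{-z}f(x,\cdot)\frac{dx}x .
\]
It preserves $\cA^s$ if we take $\rho_0=0$ when $z<s$ and $\rho_0=\delta/2$ when $z\ge s$. Hence there is $v\in\cA^s$ with $\pi_{s'}(R)R(u-v)=0$. Solving this ordinary differential equation gives $u-v=\sum u_{z,k}\rho^z(\log\rho)^k$, summed over $(z,k)\in E$ with $z<s'$. The coefficients are linear combinations of the restrictions of the $R^j(u-v)$ to $\rho=\delta/2$, so they are conormal. The terms with $z\ge s$ belong to $\cA^s$.

(c) Let $H'$ meet $H$. We work near $H\cap H'$ and use primes for objects attached to $H'$. For $s,s'$ large, put $v=\pi'_{s'}(R')R'u$. By (a), $v\in\cA^{s'}_{H'}$ and $\pi_s(R)Rv\in\cA^s_H\cap\cA^{s'}_{H'}$. Taking the geometric mean of the two bounds gives
\[
\pi_s(R)R\big((\rho')^{-\sigma}v\big)\in\cA_H^{s/2}\qquad\text{for }\sigma<s'/2 .
\]
By (b), the coefficients $v_{z,k}=\pi'_{s'}(R')R'u_{z,k}$ with $z<s/2$ lie in $(\rho')^\sigma\cA$ on $H$. Now apply (b) on the manifold $H$. As $s$ and $s'$ are arbitrary, each $u_{z,k}$ satisfies the hypothesis of (c) on $H$. The result follows by induction on the dimension.
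\end{proof}

\section{Decay and polyhomogeneity of solutions of $\cV$-parabolic systems}\label{s2}

In this section the unknown is a pair $u=(p,q)$ of vector-valued functions. The equation is parabolic in $p$, and is an ordinary differential equation in $q$.

\begin{definition}
An operator is \textbf{admissible} if it has the form
\[
Lu=\big(a^{ij}V_iV_jp+b^iV_ip,\ 0\big)+cu
\]
with bounded coefficients, where $b^i$ and $c$ are matrices, and the scalars $a^{ij}$ form a symmetric matrix with $(a^{ij})\ge\kappa\Id$ for some constant $\kappa>0$. It is \textbf{of class $k$} if its coefficients lie in $\cB^k$.
\end{definition}

If $w$ is a positive function on $M$ and $w^{-1}V^Iw$ is bounded for $|I|\le2$, then $w^{-1}Lw$ is admissible, with the same $a^{ij}$. For $w=\rho_H^\beta$ the class is also unchanged.

\begin{lemma}\label{max}
Let $L$ be admissible, let $\beta\in\bbR$, and suppose that $u=O(\Phi^N)$ for some $N\geq 0$. If $u(0)$ and $f=(\pa_t-L)u$ are $O(\rho_H^\beta)$, then $u=O(\rho_H^\beta)$ on $[0,T]\times M$.
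\end{lemma}

\begin{proof}
By conjugation we may take $\beta=0$. Suppose first that $u$ tends to $0$ at infinity, uniformly in $t$. The term $-2a^{ij}V_ip\cdot V_jp$ absorbs the first order terms in the equation for $|p|^2$, so
\[
(\pa_t-a^{ij}V_iV_j)|p|^2\le C|u|^2+|f|^2,\qquad \pa_t|q|^2\le C|u|^2+|f|^2 .
\]
Here $C$ depends only on $\kappa$ and the bounds on the coefficients. Let $\mu=\max(|p|^2,|q|^2)$ and $K=2C+1$. The function $e^{-Kt}\mu$ attains its maximum. If it does so at a positive time, then one of $e^{-Kt}|p|^2$ and $e^{-Kt}|q|^2$ has its own maximum at that point, with the same value. The corresponding inequality gives $K\mu\le2C\mu+|f|^2$ there, that is, $\mu\le|f|^2$. In all cases,
\begin{equation}\label{sup}
\sup|u|^2\le2e^{KT}\big(\sup|u(0)|^2+\sup|f|^2\big).
\end{equation}

In general, put $w=1+\tau\Phi^{N+1}$ with $\tau>0$. By Lemma~\ref{barrier}, the coefficients of $w^{-1}Lw$ are bounded independently of $\tau$. Apply \eqref{sup} to $u/w$ and let $\tau\to0$.
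\end{proof}

For $W=V$ or $W=Z$, formula \eqref{comm} gives
\begin{equation}\label{sharpL}
W(Lu)=L^\sharp(Wu)+(WL)u .
\end{equation}
Here $WL$ is obtained by differentiating the coefficients of $L$, and $L^\sharp$ is obtained from $L$ by replacing each $V_i$ with $V_i+\Gamma_i$. The matrices $\Gamma_i$ act on the index $\alpha$ of $W_\alpha p$. The essential point is that $L^\sharp$ is again admissible, and of the same class as $L$.

\begin{proposition}\label{linear}
Let $L$ be of class $k$ and let $u$ be tempered. If $u(0)$ and $f=(\pa_t-L)u$ belong to $\rho_H^\beta\cB^k$, then $u\in\rho_H^\beta\cB^k$. In particular, if $L$ has conormal coefficients and $u(0),f\in\cA^s_H$, then $u\in\cA^s_H$.
\end{proposition}

\begin{proof}
Again we may take $\beta=0$. We argue by induction on $k$, for systems of all sizes at once.

Let $k=0$. By Lemma~\ref{max}, $u$ is bounded. We have
\[
(VL)u=\big((Va^{ij})V_i(V_jp)+(Vb^i)V_ip,\ 0\big)+(Vc)u .
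\]
Hence \eqref{sharpL} shows that the tempered function $((p,Vp),(q,Vq))$ solves an admissible system of class $0$, with initial value and right-hand side in $\cB^0$. So it is bounded too. Iterating, all $V^Iu$ are bounded. The equation then bounds the time derivatives.

Suppose the result holds for $k$, and that the hypotheses hold for $k+1$. Then $u\in\cB^k$. The function $Zu$ is tempered by Lemma~\ref{barrier}, its initial value is in $\cB^k$, and
\[
(\pa_t-L^\sharp)Zu=Zf+(ZL)u\in\cB^k .
\]
Thus $Zu\in\cB^k$, which means that $u\in\cB^{k+1}$.
\end{proof}

We now consider quasilinear systems
\begin{equation}\label{system}
\pa_tu=F(u),\qquad F(u)=\big(a^{ij}(x,u)V_iV_jp+B_1(x,u,Vp),\ B_2(x,u)\big).
\end{equation}
The functions $a^{ij}$, $B_1$ and $B_2$ are smooth for $x\in X$, for $u$ in an open set $\Omega$, and for all values of $Vp$. The scalars $a^{ij}$ form a positive definite symmetric matrix.

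\begin{theorem}\label{nonlinear}
Let $u\in\cB^0$ be a solution of \eqref{system} with values in a compact subset of $\Omega$. If $u(0)$ is conormal, then so is $u$. If $u(0)\in\cA^{\cE}_{\phg}(X)$ for a closed positive index family $\cE$, then $u\in\cA^{\cE}_{\phg}([0,T]\times X)$.
\end{theorem}

\begin{proof}
Let $L$ be the linearization of $F$ at $u$. It is admissible, and its coefficients are smooth functions of $(x,u,Vp,VVp)$.

\emph{Step 1: conormality.} By the chain rule and \eqref{comm},
\[
(\pa_t-L^\sharp)Zu=(Z_xF)(u),
\]
where $Z_x$ differentiates only the explicit dependence of $a^{ij}$, $B_1$ and $B_2$ on $x$. Suppose that $u\in\cB^k$. Then $L^\sharp$ is of class $k$ and the right-hand side is in $\cB^k$. Since $Zu$ is tempered and $Zu(0)\in\cA$, Proposition~\ref{linear} gives $Zu\in\cB^k$. By induction, $u\in\cA$.

\emph{Step 2: the leading term.} Assume now that $u(0)$ is polyhomogeneous. Fix $H$ and use the notation of Lemma~\ref{phg}. We have $R\,\CI(X)\subset\rho\,\CI(X)$ and $[R,\cV_b]\subset\rho\cV_b$. Applying $R$ to \eqref{system}, we therefore find that $w=Ru$ satisfies
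\begin{equation}\label{radial}
(\pa_t-L)w=\rho f,
\end{equation}
where $f$ is a smooth function of $x$ and of the $Z^Iu$ with $|I|\le2$. By Step 1, $L$ has conormal coefficients and $\rho f\in\cA^\eps$. Also $w(0)\in\cA^\eps$. Proposition~\ref{linear} gives $w\in\cA^\eps$. As $\pi_\eps=1$, Lemma~\ref{phg}(b) shows that $u\in\cP^\eps$.

\emph{Step 3: the full expansion.} Suppose that $u\in\cP^s$ for some $s\ge\eps$. By Lemma~\ref{phg}(a), the coefficients of $L$ lie in $\cP^s$, while $w\in\cP^s_0$ and $\rho f\in\cP_0^{s+\eps}$. In the collar, write $L$ as a finite sum $\sum c_{jI}R^jY^I$, where the fields $Y$ are independent of $\rho$ and generate $\cV_b(H)$, and $c_{jI}\in\cP^s$. Let $L_0$ be obtained by replacing each $c_{jI}$ with its leading coefficient $(c_{jI})_{0,0}$. Then $L_0$ commutes with $R$, and $L_1=L-L_0$ has coefficients in $\cP^s_0$.

Put $v=\pi_{s+\eps}(R)w$. By \eqref{radial}, in the collar,
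\begin{equation}\label{gain}
(\pa_t-L)v=\pi_{s+\eps}(R)\big(\rho f+L_1w\big)-L_1v .
\end{equation}
We have $\rho f+L_1w\in\cP_0^{s+\eps}$, so the first term on the right belongs to $\cA^{s+\eps}$. Since $\pi_s$ divides $\pi_{s+\eps}$, we have $v\in\cA^s$, and so $L_1v\in\cA^{s+\eps}$ as well. Away from $H$, membership in $\cA^{s+\eps}$ only requires conormality, which holds by Step 1. Thus $(\pa_t-L)v\in\cA^{s+\eps}$ on all of $X$.

By hypothesis $v(0)\in\cA^{s+\eps}$, so Proposition~\ref{linear} gives $v\in\cA^{s+\eps}$. By Lemma~\ref{phg}(b), $u\in\cP^{s+\eps}$. It follows that $u\in\cP^s_H$ for all $s$ and $H$, and Lemma~\ref{phg}(c) finishes the proof.
\end{proof}

We will also need to compare a solution with an approximate solution.

\begin{lemma}\label{difference}
Suppose that $\Omega$ is convex, and let $u=(p,q)$ and $\tilde u=(\tilde p,\tilde q)$ have values in a compact subset of $\Omega$. If $Vp$, $V\tilde p$ and $VVp$ are bounded, then $F(u)-F(\tilde u)=L(u-\tilde u)$ for an admissible operator $L$ with leading coefficients $a^{ij}(x,\tilde u)$. If $u,\tilde u\in\cB^0$, then $L$ is of class $0$.
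\end{lemma}

\begin{proof}
The difference of the second order terms is
\[
a^{ij}(x,\tilde u)V_iV_j(p-\tilde p)+\big(a^{ij}(x,u)-a^{ij}(x,\tilde u)\big)V_iV_jp .
\]
Express the differences of $a^{ij}$, $B_1$ and $B_2$ as integrals of their derivatives along the segment from $(\tilde u,V\tilde p)$ to $(u,Vp)$.
\end{proof}

\section{Polyhomogeneity of $\cV$-metrics along the Ricci flow}\label{s3}

We write $D$ for the Levi-Civita connection of $g$, and $\Rm$ for its curvature tensor of type $(0,4)$. Equation \eqref{rf} differs from the usual Ricci flow by a rescaling of the metric and of time. We may therefore use the following derivative estimates, valid for any complete solution with bounded curvature on $[0,T]$.
\begin{enumerate}
\item[(S1)] For all $k$ and all $t_0>0$, the tensor $D^k\Rm$ is bounded on $[t_0,T]\times M$ \cite{Shi89}.
\item[(S2)] If $D^k\Rm$ is bounded at $t=0$ for all $k\le l$, then it is bounded on $[0,T]\times M$ for all $k\le l$. This is Lu's form of Shi's estimates; see \cite[Chapter~3]{MT}.
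\end{enumerate}

\begin{lemma}\label{bounded}
Let $1\le l\le\infty$, and let $g$ solve \eqref{rf} on a compact time interval, with $D^k\Rm$ bounded for each $k\le l$. Suppose that at one time $g$ is a $\cV$-metric with $\nabla^kg$ bounded for each $k\le l$. Then this holds uniformly on the whole interval. If $l=\infty$, then $g\in\cB^0$.
\end{lemma}

\begin{proof}
The bound on $\Ric$ makes the metrics $g(t)$ uniformly equivalent. The tensor $D-\nabla$ is a contraction of $g^{-1}\otimes\nabla g$. So for $k\geq1$, the tensor $\nabla^k\Ric$ is a polynomial in $g^{-1}$ and in the $\nabla^jg$ and $D^j\Ric$ with $j\le k$. In this polynomial, $\nabla^kg$ occurs only through contractions of $g^{-1}\otimes\nabla^kg\otimes\Ric$. By induction on $k$ we get $|\pa_t\nabla^kg|\le C(1+|\nabla^kg|)$, and Gronwall's inequality applies in both time directions. Time derivatives are bounded using \eqref{rf}.
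\end{proof}

To a metric $g$ we associate the vector-valued function $u[g]=(p,q)$, where
\[
p=(\Rm,\ D\Rm,\ D^2\Rm),\qquad q=(g,\ \nabla g,\ \nabla^2g).
\]
It is a smooth function of $x\in X$ and of the $V^Ig$ with $|I|\le4$. Let $K_g$ be the linearization of the map $g\mapsto u[g]$. The next lemma is a variant of the reduction in \cite[\S2]{Kotschwar}.

\begin{lemma}\label{prolong}
There is a system \eqref{system}, with $a^{ij}=\frac12g^{ij}$ and with $\Omega$ the convex set on which \eqref{gram} is positive definite, such that every smooth family of metrics satisfies
\[
\pa_tu[g]-F(u[g])=K_g\big(\pa_tg+\Ric(g)+\lambda g\big).
\]
\end{lemma}

\begin{proof}
Since $\pa_tu[g]=K_g(\pa_tg)$, we must compute the variation of $u[g]$ in the direction $-\Ric(g)-\lambda g$. By the standard evolution formulas \cite{CK}, the variation of $D^k\Rm$ is
\[
\tfrac12\Delta_gD^k\Rm-\lambda D^k\Rm+\sum_{j=0}^kD^j\Rm*D^{k-j}\Rm,
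\]
where $*$ denotes a linear combination of contractions with $g^{-1}$. For any covariant tensor $S$, the components of $\Delta_gS$ are $g^{ij}V_iV_jS$ plus a linear expression in $S$ and $VS$. The coefficients of this expression are smooth functions of $(x,g,\nabla g,\nabla^2g)$. So the variation of $p$ has the required form.

The variation of $\nabla^kg$ is $-\nabla^k\Ric-\lambda\nabla^kg$. For $k\le2$ this is a smooth function of $(x,p,q)$, by the description of $\nabla^k\Ric$ in the previous proof. It involves no derivative of $p$, because $D^2\Rm$ is a component of $p$.
\end{proof}

The Ricci--DeTurck flow with initial metric $g_0$ is given in local coordinates by
\begin{equation}\label{rdt}
\pa_tg=-\Ric(g)-\lambda g+\mathcal L_Yg,\qquad
Y^k=\tfrac12g^{ab}\big(\Gamma(g)^k_{ab}-\Gamma(g_0)^k_{ab}\big),\qquad g(0)=g_0.
\end{equation}

\begin{theorem}\label{forward}
Let $\cV$ be a Lie structure at infinity on $X$, and let $g_0$ be a conormal $\cV$-metric. Let $g(t)$, $t\in[0,T]$, be one of the following:
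\begin{enumerate}
\item[(i)] the solution of \eqref{rf} starting at $g_0$, for any $T<T_{\max}$;
\item[(ii)] a solution of \eqref{rdt} which lies in $\cB^0$ and is uniformly equivalent to $h$.
\end{enumerate}
Then $g$ is a conormal family of $\cV$-metrics. If $g_0$ is polyhomogeneous with positive index family $\cE$, then
\[
g\in\cA^{\cE_\infty}_{\phg}\big([0,T]\times X;\ {}^{\cV}T^*X\otimes{}^{\cV}T^*X\big).
\]
In particular, $g$ is smooth on $[0,T]\times X$ if $g_0$ is smooth up to the boundary.
\end{theorem}

The class in (ii) is the one in which \eqref{rdt} is solved in \cite{Rochon}.

\begin{proof}
In case (i), every $D^k\Rm$ is bounded at $t=0$. By (S2) and Lemma~\ref{bounded}, $g$ lies in $\cB^0$ and is uniformly equivalent to $h$. So $u[g]\in\cB^0$ has values in a compact subset of $\Omega$, and it solves \eqref{system} by Lemma~\ref{prolong}. Its initial value is conormal. If $g_0$ is polyhomogeneous, its initial value lies in $\cA^{\cE_\infty}_{\phg}(X)$, by parts (a) and (c) of Lemma~\ref{phg}. Now apply Theorem~\ref{nonlinear}.

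In case (ii), let $\nabla^0$ be the connection of $g_0$. By \cite[Lemma~2.1]{Shi89}, the right-hand side of \eqref{rdt} is $\frac12g^{ab}\nabla^0_a\nabla^0_bg$ plus a polynomial in $g$, $g^{-1}$, $\nabla^0g$, $g_0^{-1}$ and $\Rm(g_0)$. This is a system \eqref{system} with $p=g$, $q=(g_0,\nabla g_0,\nabla^2g_0)$ and $B_2=0$, so Theorem~\ref{nonlinear} applies again.
\end{proof}

\begin{corollary}\label{fixed}
In case (i), suppose that $g_0$ is polyhomogeneous and that $|\Ric(g_0)+\lambda g_0|$ tends to $0$ at $H$. Then $g-g_0\in\rho_H^\delta\cB^0$ for some $\delta>0$. In particular, for $\lambda=\frac{n+1}2$, a polyhomogeneous ACH metric remains polyhomogeneous and ACH on $[0,T_{\max})$, with the same model \eqref{model}.
\end{corollary}

\begin{proof}
The tensor $\Ric(g_0)+\lambda g_0$ is polyhomogeneous with no term of order zero at $H$, so it lies in $\cA^\eps_H$. By Lemma~\ref{prolong}, the constant family $u[g_0]$ solves \eqref{system} up to an error in $\cA^\eps_H$. Apply Lemma~\ref{difference} and Proposition~\ref{linear} to $u[g]-u[g_0]$. Finally, every ACH metric satisfies $|\Ric(g_0)+\frac{n+1}2g_0|=O(\rho^\delta)$ for some $\delta>0$; see \cite[I.1.B]{Biquard} or \cite[\S3]{Rochon}.
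\end{proof}

The theorem of \cite{Rochon} on K\"ahler potentials also extends to every Lie structure.

\begin{corollary}
In case (i), suppose that $g_0$ is K\"ahler of complex dimension $n$, and polyhomogeneous with positive index family $\cE$. Let $\omega(t)$ be the K\"ahler form of $g(t)$. Then the potential defined by
\[
\pa_t\varphi=\log\frac{\omega(t)^n}{\omega(0)^n}-\lambda\varphi,\qquad\varphi(0)=0,
\]
belongs to $\cA^{\cE_\infty}_{\phg}([0,T]\times X)$.
\end{corollary}

\begin{proof}
The solution stays K\"ahler by \cite{Shi97}. The logarithm $f(t)$ of the volume ratio is a smooth function of $(x,g(t),g_0)$, so it is polyhomogeneous. Hence so is $\varphi(t)=\int_0^te^{-\lambda(t-s)}f(s)\,ds$.
\end{proof}

\section{Polyhomogeneity of ACH metrics backward along the Ricci flow}\label{s4}

From now on $X$ has a boundary but no corners. We use one defining function $\rho$ and one index set for all of $\pa X$, and we put $r=-\log\rho>0$. We consider polyhomogeneous $\cV$-metrics $g_*$ subject to three conditions.
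\begin{enumerate}
\item[(H1)] Every element of $\cV$ vanishes on $\pa X$ as a section of $TX$, and $\rho^\ell\cV_b\subset\cV$ for some $\ell\in\bbN$.
\item[(H2)] $|\Ric(g_*)+\lambda g_*|\to0$ as $\rho\to0$.
\item[(H3)] $\Hess_{g_*}r\ge-o(1)\,g_*$ as $\rho\to0$.
\end{enumerate}

\begin{example}\label{examples}
Polyhomogeneous ACH metrics satisfy these conditions with $\ell=2$ and $\lambda=\frac{n+1}2$. Only (H3) remains to be checked. The model \eqref{model} is $4dr^2+k_r$, where $k_r=e^{4r}\eta^2+e^{2r}d\eta(\cdot,J\cdot)$. For this metric $\Hess r=\frac18\pa_rk_r\ge0$, and passing to $g_*$ changes the Hessian by $O(\rho^\delta)$.

The same computation applies to asymptotically real hyperbolic metrics, with model $dr^2+e^{2r}k$ and $\lambda=\dim M-1$. Asymptotically conical metrics correspond to $\cV=\rho\cV_b$. They satisfy the conditions with $\lambda=0$, since their curvature and $\Hess r$ both tend to $0$.
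\end{example}

\begin{theorem}\label{backward}
Let $g(t)$, $t\in(0,T]$, be a solution of \eqref{rf} on $M$ whose curvature is bounded on compact time intervals. Suppose that $g_*=g(T)$ is a polyhomogeneous $\cV$-metric with positive index set $E$, and that (H1)--(H3) hold. Then for every $t_1\in(0,T)$,
\[
g\in\cA^{E_\infty}_{\phg}\big([t_1,T]\times X;\ {}^{\cV}T^*X\otimes{}^{\cV}T^*X\big),
\]
and each $g(t)$ is a $\cV$-metric with the same restriction to $\pa X$ as $g_*$.
\end{theorem}

For a polyhomogeneous $\cV$-metric $g$, let $E(g)$ be the smallest closed positive index set containing every $(z,k)$ with $g_{z,k}\not\equiv0$.

\begin{corollary}\label{conserved}
Let $g_0$ be a polyhomogeneous $\cV$-metric satisfying (H1)--(H3). Then the solution of \eqref{rf} satisfies $E(g(t))=E(g_0)$ for all $t\in[0,T_{\max})$. In particular, it is smooth up to the boundary either at all times or at no time, and its expansion contains logarithms either at all times or at no time.
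\end{corollary}

\begin{proof}
Let $0<T<T_{\max}$. Theorem~\ref{forward} gives $E(g(T))\subset E(g_0)$, and shows that the coefficients $g_{z,k}$ are smooth on $[0,T]\times\pa X$. By Corollary~\ref{fixed}, the metric $g(T)$ satisfies (H2) and (H3). So by Theorem~\ref{backward}, a coefficient with $(z,k)\notin E(g(T))$ vanishes for $t\in(0,T]$. By continuity it vanishes at $t=0$.
\end{proof}

The proof of Theorem~\ref{backward} begins with a formal solution. As in \cite{Rochon}, its coefficients are determined by linear ordinary differential equations in $t$, and these can be solved in either direction.

\begin{lemma}\label{formal}
Let $g_*$ be a polyhomogeneous $\cV$-metric with closed positive index set $E$, satisfying (H1) and (H2). There is a family of metrics $\tilde g\in\cA^E_{\phg}([0,T]\times X)$, uniformly equivalent to $h$, such that
\[
\tilde g(T)=g_*,\qquad\tilde g-g_*\in\cA^\eps,\qquad\pa_t\tilde g+\Ric(\tilde g)+\lambda\tilde g\in\dCI .
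\]
\end{lemma}

\begin{proof}
Write $e(g)=\pa_tg+\Ric(g)+\lambda g$. In the collar, identify $S^2({}^{\cV}T^*X)$ with the pullback of its restriction to $\pa X$. By (H1), each $V\in\cV$ has the form $\nu R+\rho Z$ there, with $\nu\in\CI(\pa X)$ and $Z\in\cV_b$.

Let $g'$ be a polyhomogeneous family with index set $E$ and $g'-g_*\in\cA^\eps$. For $z>0$, consider a correction
\begin{equation}\label{correction}
k=\rho^z\sum_{l:\,(z,l)\in E}k_l\,(\log\rho)^l,
\end{equation}
where the $k_l$ are smooth on $[0,T]\times\pa X$. Taylor's formula shows that, near $\pa X$,
\[
e(g'+k)-e(g')-\big(\pa_t+I_0+I_1R+I_2R^2\big)k\in\cA^{z+\eps}.
\]
Here the $I_j$ are smooth bundle endomorphisms over $\pa X$ which depend only on $g_*|_{\pa X}$ and $\lambda$. No derivatives along $\pa X$ appear, because they carry a factor $\rho$. The operator $I_0+I_1R+I_2R^2$ preserves the expressions \eqref{correction}, and acts pointwise on their finitely many coefficients.

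Let $z_1<z_2<\cdots$ be the positive exponents of $E$. Start with the constant family $g^{(0)}=g_*$. By (H2), $e(g^{(0)})\in\cA^{z_1}$. Suppose that $e(g^{(j-1)})\in\cA^{z_j}$, and let $e_j$ be the sum of its terms with exponent $z_j$. The problem
\[
\big(\pa_t+I_0+I_1R+I_2R^2\big)k^{(j)}=-e_j,\qquad k^{(j)}(T)=0,
\]
is a linear system of ordinary differential equations depending smoothly on a point of $\pa X$. It has a solution of the form \eqref{correction} on $[0,T]$. Set $g^{(j)}=g^{(j-1)}+\chi(\rho/\delta_j)k^{(j)}$, where $\chi$ is a cutoff equal to $1$ near $0$ and $\delta_j$ is small. Then $e(g^{(j)})$ has index set $E$ and no term with exponent at most $z_j$. It therefore lies in $\cA^{z_{j+1}}$.

As in Borel's lemma, if $\delta_j\to0$ fast enough, then $g^{(j)}$ converges to a family $\tilde g$ with $|\tilde g-g_*|_{g_*}\le\frac12$ and $\tilde g-g^{(j)}\in\cA^{z_{j+1}}$ for all $j$. This family has the required properties.
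\end{proof}

Let $\mu$ be the Riemannian measure of $h$. By (H1), it lies between $c$ and $C\rho^{-K}$ times a smooth positive density on $X$, for some constants $c,C,K>0$.

\begin{lemma}\label{interpolation}
Assume (H1). If $u\in\cB^0$ and $\rho^{-N}u\in L^2(dt\,d\mu)$ for every $N$, then $u\in\dCI$.
\end{lemma}

\begin{proof}
By (H1), each derivative of $u$ in smooth coordinates on $[0,T]\times X$ grows at most like a power of $\rho^{-1}$. Given $(t,x)$ near the boundary, take a coordinate cube of side $\rho(x)/2$ containing it, and rescale this cube to unit size. On the unit cube,
\[
\|u\|_{C^k}\le C\|u\|_{L^2}^{\vartheta}\|u\|_{C^{k+1}}^{1-\vartheta}
\]
for some $\vartheta=\vartheta(k)>0$. The first factor is $O(\rho(x)^N)$ for all $N$. The second factor and the rescaling cost only a fixed power of $\rho(x)^{-1}$.
\end{proof}

The next proposition propagates rapid decay backward in time. We write $O(\rho^\infty)$ for a quantity which is $O(\rho^N)$ for every $N$.

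\begin{proposition}\label{carleman}
Assume (H1). Let $L$ be of class $0$, and define metrics $\gamma(t)$ by $\gamma^{-1}=a^{ij}V_i\otimes V_j$. Suppose that $\Hess_\gamma r\ge-o(1)\gamma$ as $\rho\to0$, uniformly for $t\in[0,T]$. Let $u\in\cB^0$ be such that $u(T)$ and $(\pa_t-L)u$ are $O(\rho^\infty)$. Then $u\in\dCI([t_1,T]\times X)$ for every $t_1\in(0,T)$.
\end{proposition}

\begin{proof}
Replace $u$ by $\rho^Ku$ and conjugate $L$ accordingly. Then $u$ and all its derivatives $\pa_t^jV^Iu$ are $O(\rho^K)$, and $\rho^K\in L^2(\mu)$. As $M$ is complete, this justifies the integrations by parts below.

Pointwise inner products and Hessians refer to $\gamma(t)$, while $\|\cdot\|$ and $(\cdot,\cdot)$ refer to the fixed measure $\mu$. Let $\Delta=\operatorname{div}_\mu\operatorname{grad}_\gamma$, acting componentwise. It differs from $a^{ij}V_iV_j$ by a vector field of bounded length. Hence there are constants $C_0,C_1$ and a function $f=O(\rho^\infty)$ such that $\pa_t\gamma^{-1}\le C_0\gamma^{-1}$ and
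\begin{equation}\label{ineq}
|(\pa_t-\Delta)p|^2\le C_1\big(|dp|^2+|u|^2\big)+f^2,\qquad|\pa_tq|^2\le C_1|u|^2+f^2 .
\end{equation}
Set
\[
\sigma=C_0+2C_1+5,\qquad\theta(t)=e^{(\sigma+1)t}-1 .
\]
We will prove that, for every $N>0$,
\begin{equation}\label{goal}
\int_0^T\!\!\int_M\rho^{-2N\theta(t)}|u|^2\,d\mu\,dt<\infty .
\end{equation}
Since $\theta$ is independent of $N$ and $\theta\ge\theta(t_1)>0$ on $[t_1,T]$, the proposition then follows from Lemma~\ref{interpolation}.

\emph{Step 1: the weight.} Fix $N$. Multiply $u$ by a time-independent cutoff which equals $1$ near $\pa X$ and is supported where $N\theta(T)\Hess r\ge-\frac12\gamma$ for all $t$. This does not affect \eqref{goal}. The inequalities \eqref{ineq} remain true with the same $C_1$, after increasing $f$ by a constant on a compact subset of $M$.

Choose a smooth function $\tau$ on $[0,\infty)$ with $0\le\tau'\le1$, such that $\tau(s)=s$ for $s\le1$ and $\tau$ is constant for $s\ge2$. For $j\in\bbN$ put $r_j=j\tau(r/j)$. Each $r_j$ is bounded, $0\le r_j\le r$, and $r_j\to r$ pointwise. The derivatives $V^Ir_j$ with $|I|\ge1$ are bounded independently of $j$, and
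\[
\Hess r_j=\tau'(r/j)\Hess r+j^{-1}\tau''(r/j)\,dr\otimes dr .
\]
With $\Lambda\ge1$ to be chosen later, let $\psi=\theta(t)(Nr_j+\Lambda)$. For all large $j$,
\begin{equation}\label{weight}
\psi(0)=0,\qquad\psi_t\ge\Lambda,\qquad\psi_{tt}=(\sigma+1)\psi_t,\qquad\Hess\psi\ge-\gamma\ \text{ on }\operatorname{supp}u .
\end{equation}
Below, $C$ denotes constants which may depend on $N$, but not on $j$ or $\Lambda$.

\emph{Step 2: the parabolic part.} Put $v=e^\psi p$, $y=e^\psi q$ and $U=\psi_t+|d\psi|^2$. Then $e^\psi(\pa_t-\Delta)p=Av-Sv$, where
\[
Sv=\Delta v+Uv,\qquad Av=v_t+Bv,\qquad Bv=2\langle d\psi,dv\rangle+(\Delta\psi)v .
\]
Let $Q(t)=\int(|dv|^2-U|v|^2)\,d\mu$. Integration by parts gives
\begin{align*}
-2(Sv,v_t)&=Q'+\int\big(U_t|v|^2-(\pa_t\gamma^{-1})(dv,dv)\big)\,d\mu,\\
-2(\Delta v,Bv)&=\int\big(4\Hess\psi(dv,dv)+2v\cdot\langle d\Delta\psi,dv\rangle\big)\,d\mu,\\
-2(Uv,Bv)&=\int2\langle dU,d\psi\rangle|v|^2\,d\mu .
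\end{align*}
The quantities $d\psi$, $dU$, $d\Delta\psi$ and $U_t-\psi_{tt}$ are bounded by $C$. Add the three identities, and use \eqref{weight} together with $\|Av-Sv\|^2\ge-2(Sv,Av)$. This yields
\[
\|e^\psi(\pa_t-\Delta)p\|^2\ge Q'-(C_0+5)\|dv\|^2+\int\big((\sigma+1)\psi_t-C\big)|v|^2\,d\mu .
\]
On the other hand, $e^\psi dp=dv-v\,d\psi$, so \eqref{ineq} gives
\[
\|e^\psi(\pa_t-\Delta)p\|^2\le2C_1\|dv\|^2+C\big(\|v\|^2+\|y\|^2\big)+\|e^\psi f\|^2 .
\]
When we compare the two bounds, the gradient terms add up to $\sigma\|dv\|^2=\sigma Q+\sigma\int U|v|^2\,d\mu$. Since $(\sigma+1)\psi_t-\sigma U\ge\Lambda-C$, we obtain
\begin{equation}\label{pde}
Q'-\sigma Q+(\Lambda-C)\|v\|^2\le C\|y\|^2+\|e^\psi f\|^2 .
\end{equation}

\emph{Step 3: conclusion.} From $y_t=\psi_ty+e^\psi q_t$ and \eqref{ineq} we get
\begin{equation}\label{ode}
\frac d{dt}\|y\|^2\ge(2\Lambda-C)\|y\|^2-C\|v\|^2-\|e^\psi f\|^2 .
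\end{equation}
Set $G=Q-\|y\|^2$. By \eqref{pde} and \eqref{ode}, we can fix $\Lambda$, independently of $j$, so that
\[
G'-\sigma G+\|e^\psi u\|^2\le2\|e^\psi f\|^2 .
\]
Multiplying by $e^{-\sigma t}$ and integrating gives
\[
\int_0^Te^{-\sigma t}\|e^\psi u\|^2\,dt\le G(0)-e^{-\sigma T}G(T)+2\int_0^T\|e^\psi f\|^2\,dt .
\]
We claim that the right-hand side is bounded above independently of $j$. Since $\psi(0)=0$ and $U\ge0$, we have $G(0)\le\|dp(0)\|^2$. At time $T$, we have $-G\le\int(U+1)e^{2\psi}|u|^2\,d\mu$. Both $U$ and $e^\psi$ are bounded by a constant times a fixed power of $\rho^{-1}$, uniformly in $j$, whereas $u(T)$ and $f$ are $O(\rho^\infty)$. This proves the claim. Letting $j\to\infty$, Fatou's lemma gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{backward}]
Fix $0<t_0<t_1$ and work on $[t_0,T]$. The metrics $g(t)$ are complete, because the curvature bound makes each of them uniformly equivalent to $g_*$. By (S1), applied on $[t_0/2,T]$, and by Lemma~\ref{bounded}, we have $g\in\cB^0$ on $[t_0,T]$.

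Let $\tilde g$ be the formal solution of Lemma~\ref{formal} for the index set $E_\infty$, and put $w=u[g]-u[\tilde g]\in\cB^0$. Then $w(T)=0$. By Lemmas~\ref{prolong} and~\ref{difference},
\[
(\pa_t-L)w=-K_{\tilde g}\big(\pa_t\tilde g+\Ric(\tilde g)+\lambda\tilde g\big)=O(\rho^\infty),
\]
where $L$ is of class $0$ and has leading coefficients $\frac12\tilde g^{ij}$. The associated metric is $\gamma=2\tilde g$. Since $\tilde g-g_*\in\cA^\eps$, condition (H3) gives $\Hess_\gamma r\ge-o(1)\gamma$ uniformly in $t$.

Proposition~\ref{carleman}, translated to $[t_0,T]$, shows that $w\in\dCI([t_1,T]\times X)$. As $g-\tilde g$ is a component of $w$, the family $g$ has the same expansion as $\tilde g$ on $[t_1,T]$.
\end{proof}

Theorem~\ref{B} follows from Example~\ref{examples}, Theorem~\ref{backward} and Corollary~\ref{conserved}. We end by showing that its first assertion cannot be extended to $t=0$.

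\begin{example}\label{sharp}
Let $h$ be the complex hyperbolic metric on the unit ball of $\mathbb C^n$, with $\Ric(h)=-\lambda h$ and $\lambda=\frac{n+1}2$. It is ACH and smooth up to the boundary for the smooth structure in which $\rho$ is a multiple of $(1-|z|^2)^{1/2}$. We construct a solution of \eqref{rf} with bounded curvature such that $g(t)-h\in\dCI$ for each $t>0$, although $g(0)$ is not even conormal.

Let $O=\{|z|<\frac12\}$, and choose automorphisms $A_j$ of the ball such that the sets $A_j(O)$ have disjoint closures. Fix a small $c>0$ and a cutoff $\chi\in\CI_c(O)$ equal to $1$ near $0$. Put
\[
\varphi_j(z)=j\,\chi(z/\delta_j)(\operatorname{Re}z_1)^{10}.
\]
Then $\|\varphi_j\|_{C^8}\le Cj\delta_j^2$, and we choose $\delta_j\in(0,1)$ so that this is at most $c\inf_{A_j(O)}e^{-1/\rho}$. Let $g_0$ be the smooth complete K\"ahler metric with K\"ahler form
\[
\omega_h+i\pa\bar\pa\sum_j\varphi_j\circ A_j^{-1}.
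\]
For $k\le4$ its tensors $D^k\Rm$ and $\nabla^kg_0$ are bounded, and $u[g_0]-u[h]=O(\rho^\infty)$. At the point $A_j(0)$, however, $|D^6\Rm|$ equals $j$ times a fixed positive constant. So $g_0$ is not conormal.

Let $g(t)$, $t\in[0,T]$, be Shi's solution starting at $g_0$. It is K\"ahler by \cite{Shi97}. By (S2) and Lemma~\ref{bounded} with $l=4$, the pair $u[g]$, $u[h]$ satisfies the hypotheses of Lemma~\ref{difference}. Lemma~\ref{max} then gives $g-h=O(\rho^\infty)$.

Now fix $t>0$. In the charts $A|_O$, where $A$ runs over the automorphisms of the ball, the metric $g(t)$ is uniformly bounded in $C^4$ and satisfies
\[
g^{i\bar j}\pa_i\pa_{\bar j}g_{k\bar l}=-\Ric_{k\bar l}+g^{i\bar j}g^{a\bar b}\,\pa_ig_{k\bar b}\,\pa_{\bar j}g_{a\bar l}.
\]
By (S1), all $D^k\Ric$ are bounded. A uniform $C^{k,\alpha}$ bound on $g(t)$ thus gives a $C^{k-1,\alpha}$ bound on the right-hand side, and then a $C^{k+1,\alpha}$ bound on $g(t)$ by the interior Schauder estimates. Hence $g(t)\in\cB^0$, and Lemma~\ref{interpolation} gives $g(t)-h\in\dCI$.
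\end{example}

\begin{thebibliography}{99}

\bibitem{AAR} P.~Albin, C.~Aldana and F.~Rochon, \emph{Ricci flow and the determinant of the Laplacian on non-compact surfaces}, Comm. Partial Differential Equations \textbf{38} (2013).

\bibitem{ALN} B.~Ammann, R.~Lauter and V.~Nistor, \emph{On the geometry of Riemannian manifolds with a Lie structure at infinity}, Int. J. Math. Math. Sci. (2004), 161--193.

\bibitem{Ammar} M.~Ammar, \emph{Polyhomog\'en\'eit\'e des m\'etriques compatibles avec une structure de Lie \`a l'infini le long du flot de Ricci}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{38} (2021), 1795--1840.

\bibitem{Bahuaud} E.~Bahuaud, \emph{Ricci flow of conformally compact metrics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{28} (2011), 813--835.

\bibitem{Biquard} O.~Biquard, \emph{M\'etriques d'Einstein asymptotiquement sym\'etriques}, Ast\'erisque \textbf{265} (2000).

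\bibitem{CZ} B.-L.~Chen and X.-P.~Zhu, \emph{Uniqueness of the Ricci flow on complete noncompact manifolds}, J. Differential Geom. \textbf{74} (2006), 119--154.

\bibitem{CK} B.~Chow and D.~Knopf, \emph{The Ricci flow: an introduction}, Amer. Math. Soc., 2004.

\bibitem{EMM} C.~Epstein, R.~Melrose and G.~Mendoza, \emph{Resolvent of the Laplacian on strictly pseudoconvex domains}, Acta Math. \textbf{167} (1991), 1--106.

\bibitem{EKPV} L.~Escauriaza, C.~Kenig, G.~Ponce and L.~Vega, \emph{Decay at infinity of caloric functions within characteristic hyperplanes}, Math. Res. Lett. \textbf{13} (2006), 441--453.

\bibitem{Kotschwar} B.~Kotschwar, \emph{Backwards uniqueness for the Ricci flow}, Int. Math. Res. Not. (2010); arXiv:0906.4920.

\bibitem{LM} J.~Lee and R.~Melrose, \emph{Boundary behaviour of the complex Monge--Amp\`ere equation}, Acta Math. \textbf{148} (1982), 159--192.

\bibitem{Mazzeo} R.~Mazzeo, \emph{Elliptic theory of differential edge operators I}, Comm. Partial Differential Equations \textbf{16} (1991), 1615--1664.

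\bibitem{Melrose} R.~Melrose, \emph{Differential analysis on manifolds with corners}, book manuscript, 1996.

\bibitem{MT} J.~Morgan and G.~Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Mathematics Monographs 3, Amer. Math. Soc., 2007.

\bibitem{Rochon} F.~Rochon, \emph{Polyhomog\'en\'eit\'e des m\'etriques asymptotiquement hyperboliques complexes le long du flot de Ricci}, J. Geom. Anal. \textbf{25} (2015); arXiv:1305.5457.

\bibitem{RZ} F.~Rochon and Z.~Zhang, \emph{Asymptotics of complete K\"ahler metrics of finite volume on quasiprojective manifolds}, Adv. Math. \textbf{231} (2012), 2892--2952.

\bibitem{Shi89} W.-X.~Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. \textbf{30} (1989), 223--301.

\bibitem{Shi97} W.-X.~Shi, \emph{Ricci flow and the uniformization on complete noncompact K\"ahler manifolds}, J. Differential Geom. \textbf{45} (1997), 94--220.

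\end{thebibliography}

\end{document}
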